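\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cusp}{\mathcal C}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ex}{\mathbf e}
\newcommand{\dual}{^{\vee}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\OG}{\mathrm O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
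\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Homology of automorphism groups of $K3$ surfaces]
{The low-degree homology of the automorphism groups of
supersingular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify low-degree homology groups of the symplectic automorphism group
of a $K3$ surface of large Picard number with spaces of Siegel cusp forms,
and determine the rank of the abelianization of this group for every
supersingular $K3$ surface in odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The large automorphism groups of $K3$ surfaces that are known explicitly
have mostly been found one lattice at a time, by computing a chamber in the
nef cone. In this paper, we compute homological invariants of these groups
by formulas that are uniform in the surface. In particular, we find all
homomorphisms from the symplectic automorphism group to $\Q$ for every
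supersingular $K3$ surface in odd characteristic.

\medskip
Let $X$ be either a complex projective $K3$ surface, or a supersingular
$K3$ surface over an algebraically closed field of characteristic $p>2$.
We write $S$ for its N\'eron--Severi lattice, $\rho$ for the rank of $S$,
and $a$ for the minimal number of generators of the discriminant group
$D:=S\dual/S$. In the supersingular case we have $\rho=22$ and
$D\cong(\Z/p\Z)^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the Artin
invariant. Let $\Aut_s(X)$ be the subgroup of $\Aut(X)$ acting trivially on
$H^0(X,\Omega^2_X)$. It is normal and of finite index.

\begin{theorem}\label{thm:main}
Let $X$ be a supersingular $K3$ surface in characteristic $p>2$ with Artin
invariant $\sigma$. Then the abelianization of $\Aut(X)$ is finite, whereas
the abelianization of $\Aut_s(X)$ has rank
$r(p,\sigma)+\varepsilon(p,\sigma)$, where
\begin{align*}
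r(p,\sigma)&:=
\begin{cases}
3^{\sigma-1}(3^\sigma+1)&\text{if $p=3$,}\\
(p^\sigma+1)(5p^\sigma-3p^{\sigma-1}-2)/12&\text{if $p\ge5$,}
\end{cases}\\
\varepsilon(p,\sigma)&:=
\begin{cases}
\lceil 5(p-1)/12\rceil&\text{if $\sigma=10$ and $p\equiv1\bmod4$,}\\
0&\text{otherwise.}
\end{cases}
\end{align*}
\end{theorem}

Thus the elements of finite order always generate a subgroup of infinite
index in $\Aut_s(X)$.

The number $r(p,\sigma)$ is the dimension of a space of cusp forms of
weight $11$. Let $\pair{\ ,\ }$ be the \emph{negative} of the intersection
form, and put $Q(v):=\pair{v,v}/2$. Fix a general point $x$ of the positive
cone. For $m>0$ and $\mu\in D$, the signed number of walls
\begin{equation}\label{eq:cross}
c(m,\mu)(g):=\frac12\sum_{v\in\mu+S,\ Q(v)=m}
\bigl(\sgn\pair{v,gx}-\sgn\pair{v,x}\bigr)
\end{equation}
between $x$ and $gx$ defines a homomorphism
$c(m,\mu):\Aut_s(X)\to\Z$. For fixed $g$, these integers are the Fourier
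coefficients of a cusp form. More generally, let $\Cusp_k(D)$ be the space
of Siegel cusp forms of degree $k$ and weight $\rho/2$ for the Weil
representation on $\C[D^k]$. The construction of Kudla and Millson
\cite{KM} gives a linear map
\[
\Theta: H_k(\Aut_s(X),\C)\longrightarrow\Cusp_k(D).
\]

\begin{theorem}\label{thm:iso}
Suppose that $\rho$ is even, that $k\ge1$, and that one of the following
holds:
\begin{itemize}
\item[(A)] $\rho\ge4k+6$ and $\rho-a\ge4k+3$;
\item[(B)] $k=1$, $\rho=22$, and $D\cong(\Z/p\Z)^{2\sigma}$ with $p$ odd
and $\sigma\le9$.
\end{itemize}
Then $\Theta$ is an isomorphism. If moreover $k$ is odd, then
$H_k(\Aut(X),\Q)=0$.
\end{theorem}

Condition (A) holds for $k\le4$ if $X$ is supersingular with $\sigma=1$,
and for $k\le3$ if $X$ is a complex $K3$ surface with $\rho=20$.
For $\sigma=10$ and $k=1$ the map $\Theta$ is still surjective, and
$\varepsilon(p,10)$ is the dimension of its kernel
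(see Sections~\ref{sec:ten} and~\ref{sec:main}).

\begin{corollary}\label{cor:short}
Under the assumptions of Theorem~\ref{thm:iso} with $k=1$, every
homomorphism $\Aut_s(X)\to\Q$ is a linear combination of the $c(m,\mu)$
with $0<m<1$. For the Fermat quartic surface in characteristic $3$, there
are four of these up to sign, and they form a basis.
\end{corollary}

\medskip
Vinberg \cite{Vin} described the automorphism groups of two complex $K3$
surfaces with $\rho=20$. The method of Borcherds \cite{Bor} was applied by
Kond\=o \cite{Kon} to generic Jacobian Kummer surfaces, and by Dolgachev and
Kond\=o \cite{DK} to the case $(p,\sigma)=(2,1)$. Our starting point is the
work of Kond\=o and Shimada \cite{KS} on the case $(3,1)$, which is the
Fermat quartic. They showed that $\PGU_4(\F_9)$ and two involutions
generate its automorphism group. The two involutions correspond to walls of
square $-4/3$ and $-2/3$, and the four homomorphisms of
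Corollary~\ref{cor:short} count walls of exactly these two squares.

\medskip
On the automorphic side, the use of totally geodesic walls to produce
cohomology classes goes back to Millson \cite{Mil}. Bergeron, Millson and
Moeglin \cite{BMM} proved that such classes span the low-degree cohomology
of compact congruence hyperbolic manifolds of simple type, and related the
limit over all levels to Siegel modular forms. We rely on the extension to
non-compact manifolds by Bergeron, Li, Millson and Moeglin \cite{BLMM},
which uses Arthur's classification. Their computation of the Picard number
of the moduli space of $K3$ surfaces is a model for
Theorem~\ref{thm:main}. In degree one, Metzler and Zuffetti \cite{MZ}
proved the injectivity of the Kudla--Millson lift, including the hyperbolic
case. M\"uller \cite{Mu} solved the basis problem in degree one for the
Weil representation, and applied it at the cusps of orthogonal modular
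varieties. Their main theorems assume a local splitting condition that
fails for $\sigma\ge9$.

\medskip
Our contribution is to obtain exact answers for the groups that occur as
$\Aut_s(X)$. The upper bound comes from a classification of the orbits of
walls and their intersections. It is here that the extra homomorphisms for
$\sigma=10$ appear. The lower bound comes from tori at the cusps, combined
with a positivity argument for the doubling integral that works in every
degree in our range. The method is rational: it gives neither the torsion
of the homology nor generators of $\Aut(X)$.

\medskip
The plan is the following. Section~\ref{sec:cycles} defines $\Theta$ and
states the two theorems on special cycles that we use.
Section~\ref{sec:orbits} proves the injectivity of $\Theta$.
Section~\ref{sec:theta} treats the basis problem, and
Section~\ref{sec:iso} completes the proof of Theorem~\ref{thm:iso}.
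Section~\ref{sec:ten} is devoted to Artin invariant $10$.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and return to
the Fermat quartic in Section~\ref{sec:Fermat}.

\section{Special cycles}\label{sec:cycles}

\subsection{Notation}
We equip $S$ with the form $\pair{\ ,\ }$, of signature $(\rho-1,1)$, and
$D$ with the quadratic form $Q\bmod\Z$. We always assume that $\rho$ is
even. Let $\HH$ be the hyperbolic space of rays in the positive cone, and
$\OG^+(S)$ the group of isometries preserving this cone. We put
\[
\Gamma:=\ker\bigl(\OG^+(S)\to\OG(D)\bigr).
\]
For a prime $\ell$, we put $S_\ell:=S\otimes\Z_\ell$, and denote by
$K_\ell$ the group of isometries of $S_\ell$ that act trivially on
$S_\ell\dual/S_\ell$. The reflection in a vector $u$ is written $\tau_u$.
If $u\in S_\ell$ and $Q(u)$ is a unit, then $\tau_u\in K_\ell$.
The spinor norm is normalized by $\sn(\tau_u)=Q(u)$, so that an isometry
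preserves the positive cone if and only if its spinor norm is positive.
For a quadratic space $W$, we denote by $\OG'(W)$ the kernel of
$(\det,\sn)$. We write $U$ for the even unimodular hyperbolic plane, and
$\ex(z):=e^{2\pi iz}$.

Let $\ee_\mu$ ($\mu\in D^k$) be the standard basis of $\C[D^k]$.
An element $F=\sum F_\mu\ee_\mu$ of $\Cusp_k(D)$ is a holomorphic modular
form of weight $\rho/2$ for the Weil representation of $\Sp_{2k}(\Z)$ whose
Fourier coefficients are supported on positive-definite matrices.
See \cite[Section 2]{Mu} for the definitions. Since $D$ has signature
$\rho-2$ modulo $8$, the transformation law under $-1$ reads
\begin{equation}\label{eq:parity}
F_{-\mu}=(-1)^kF_\mu.
\end{equation}

\subsection{Reduction to an arithmetic group}
We use the following consequences of the Torelli theorem.
The group $\Aut_s(X)$ maps isomorphically onto the stabilizer of the ample
cone in $\Gamma$. Moreover, an isometry of $S$ that preserves the ample
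cone and acts on $D$ by $-1$ is induced by an automorphism.
For complex $K3$ surfaces see \cite[Chapter 15]{Huy}. In the supersingular
case, these statements follow from the theorem of Ogus \cite{Ogus}
(see \cite{BL} for $p=3$) and the fact, due to Nygaard \cite{Nyg}, that an
automorphism is symplectic if and only if it acts trivially on $D$.

\begin{proposition}\label{prop:reduce}
We have $H_*(\Aut_s(X),\Q)\cong H_*(\Gamma,\Q)$, compatibly with the
conjugation action of $\Aut(X)$.
\end{proposition}

\begin{proof}
We have $\Gamma=W(S)\rtimes\Aut_s(X)$, where $W(S)$ is generated by the
$\tau_u$ with $u\in S$ and $Q(u)=1$. The group $W(S)$ acts properly on
$\HH$, and the quotient is a convex chamber. Hence $W(S)$ is rationally
acyclic, and the Hochschild--Serre spectral sequence gives the claim.
\end{proof}

Since $\Gamma$ is arithmetic, the groups $\Aut_s(X)$ and $\Aut(X)$ are
finitely generated, and their rational homology is finite-dimensional.

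\subsection{The map $\Theta$}
For $v=(v_1,\dots,v_k)\in(S\dual)^k$, we put
$T(v):=\frac12(\pair{v_i,v_j})$. We call $v$ \emph{positive} if $T(v)$ is
positive-definite, and \emph{primitive} if it is part of a basis of
$S\dual$. A positive $v$ defines a subspace
$\HH_v:=\bigcap v_i^\perp\subset\HH$ of codimension $k$, co-oriented by the
linear forms $\pair{v_1,\ },\dots,\pair{v_k,\ }$.

Let $\mathcal O$ be a $\Gamma$-invariant set of positive tuples with a fixed
matrix $T$. Then $\sum_{v\in\mathcal O}\HH_v$ is locally finite and
$\Gamma$-invariant, and intersection with it defines a class
$[\mathcal O]\in H^k(\Gamma,\Q)$. For $T>0$ and $\mu\in D^k$, we put
\[
c(T,\mu):=\bigl[\{\,v\in\mu+S^k\mid T(v)=T\,\}\bigr].
\]
For $k=1$ this is \eqref{eq:cross}. For $z\in H_k(\Gamma,\C)$, we define
\[
\Theta(z):=\sum_{\mu\in D^k}\sum_{T>0}c(T,\mu)(z)\,\ex(\tr TZ)\,\ee_\mu,
\]
where $Z$ runs over the Siegel upper half-space. This map is equivariant
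for $\OG^+(S)$.

Let $\Gamma_1$ be a neat principal congruence subgroup of $\Gamma$.
The following two theorems are proved in the references for the manifold
$\Gamma_1\backslash\HH$. The first passes to $\Gamma$ because every $z$ is
the image of a compact cycle on this manifold. The second passes to
$\Gamma$ by averaging over $\Gamma/\Gamma_1$.

\begin{theorem}[Kudla--Millson \cite{KM}]\label{thm:KM}
If $k<\rho-1$, then $\Theta(z)\in\Cusp_k(D)$ for every
$z\in H_k(\Gamma,\C)$.
\end{theorem}

There are no terms with singular $T$ here, because the Euler form in
\cite{KM} is zero in signature $(\rho-1,1)$.

\begin{theorem}[Bergeron--Li--Millson--Moeglin
{\cite[Section 1]{BLMM}}]\label{thm:BLMM}
If $3k<\rho-1$, then $H^k(\Gamma,\Q)$ is spanned by the classes
$[\Gamma v]$ of the orbits of positive tuples $v$.
\end{theorem}

Replacing $v$ by another basis of its rational span multiplies
$[\Gamma v]$ by a non-zero rational number. Hence primitive tuples suffice
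in Theorem~\ref{thm:BLMM}.

\section{Orbits of $\Gamma$}\label{sec:orbits}

In this section we assume $3k<\rho-1$. We need a version of Eichler's
criterion that is valid in hyperbolic signature. Let $v$ and $w$ be
positive primitive $k$-tuples with
\begin{equation}\label{eq:same}
T(v)=T(w),\qquad v\equiv w\bmod S^k.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\ell$ be a prime.
\begin{enumerate}
\item Every element of $K_\ell$ has unit spinor norm.
\item If $S_\ell\cap v^\perp$ contains a unimodular sublattice of rank $2$,
then there exists $g_\ell\in K_\ell\cap\OG'(S\otimes\Q_\ell)$ with
$g_\ell v=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice
\[
\Lambda:=\{\,(x,y)\in S_\ell\dual\oplus S_\ell\dual\mid
x\equiv y\bmod S_\ell\,\}
\]
with the form $Q(x)-Q(y)$ is even and unimodular, and $K_\ell$ is the group
of isometries of $\Lambda$ that are trivial on $0\oplus S_\ell$.
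Isometries of an even unimodular $\Z_\ell$-lattice have unit spinor norm.
This proves (1).

For (2) we use Kneser's form of Witt's theorem over a local ring
\cite[\S4]{Kne}. It states that, if $M$, $M'$, $H$ are submodules of
$\Lambda$ such that $H$ maps onto the duals of $M$ and of $M'$, then any
isometry $t:M\to M'$ with $tx\equiv x\bmod H$ extends to an isometry of
$\Lambda$ that is trivial on $H^\perp$. We apply it to $H=S_\ell\oplus0$
and $t(v_i,v_i)=(w_i,v_i)$. The surjectivity holds because $v$ and $w$ are
primitive. We obtain $g_\ell\in K_\ell$ with $g_\ell v=w$.

On an even unimodular $\Z_\ell$-lattice of rank $2$, the form $Q$ represents
every unit. Hence the stabilizer of $v$ in $K_\ell$ contains reflections of
every unit spinor norm. By (1), we can use them to make $\det g_\ell$ and
$\sn g_\ell$ trivial.
\end{proof}

\begin{lemma}\label{lem:global}
Suppose that, for every prime $\ell$, there exists
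$g_\ell\in K_\ell\cap\OG'(S\otimes\Q_\ell)$ with $g_\ell v=w$.
Then $w\in\Gamma v$.
\end{lemma}

\begin{proof}
The space $W:=v^\perp\subset S\otimes\Q$ is indefinite of dimension at least
$3$, so $(\det,\sn)$ takes all values on $\OG(W)$ \cite[101:8]{OM}.
By Witt's theorem we can therefore find $g\in\OG'(S\otimes\Q)$ with $gv=w$.
The open set $\OG'(W\otimes\Q_\ell)\cap g^{-1}K_\ell$ contains
$g^{-1}g_\ell$, and $g\in K_\ell$ for almost all $\ell$. By strong
approximation \cite[104:4]{OM}, some $h\in\OG'(W)$ lies in all these sets.
Then $gh\in\Gamma$ and $ghv=w$.
\end{proof}

Let $c^{\rm pr}(T,\mu)$ be defined as $c(T,\mu)$, but using only primitive
tuples.

\begin{lemma}\label{lem:Moebius}
The classes $c^{\rm pr}(T,\mu)$ span the same space as the classes
$c(T,\mu)$.
\end{lemma}

\begin{proof}
Let $B$ run through representatives of the integral $k\times k$ matrices of
positive determinant modulo left multiplication by $\SL_k(\Z)$, the
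identity being one of them. Every positive tuple is uniquely of the form
$v'B$ with $v'$ primitive, and $\HH_{v'B}=\HH_{v'}$ as co-oriented
subspaces. Hence
\[
c(T,\mu)=\sum_B\ \sum_{\mu'B=\mu}c^{\rm pr}({}^tB^{-1}TB^{-1},\mu').
\]
The determinants $\det T(v)$ have bounded denominators. Thus the sum is
finite, and we conclude by induction on $\det T$.
\end{proof}

\begin{proposition}\label{prop:inj}
If $3k<\rho-1$ and $\rho-a\ge2k+2$, then $\Theta$ is injective.
\end{proposition}

\begin{proof}
Let $v$ be positive and primitive. The bilinear form on $S/\ell S$ has rank
at least $\rho-a$. Its restriction to the image of $S_\ell\cap v^\perp$,
which has codimension $k$, has rank at least $\rho-a-2k\ge2$. Hence
$S_\ell\cap v^\perp$ contains a unimodular sublattice of rank $2$.
By Lemmas~\ref{lem:local} and~\ref{lem:global}, we have
$[\Gamma v]=c^{\rm pr}(T(v),v\bmod S^k)$. Theorem~\ref{thm:BLMM} and
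Lemma~\ref{lem:Moebius} now show that the $c(T,\mu)$ span
$H^k(\Gamma,\Q)$.
\end{proof}

\section{Theta series}\label{sec:theta}

Let $R$ be an even positive-definite lattice of rank $n:=\rho-2$. By a
\emph{marking} of $R$ we mean an isomorphism $R\dual/R\cong D$ of
discriminant forms. For a marked lattice $R$ and
$u=(u_1,\dots,u_k)\in(R\otimes\R)^k$, we put
\[
\vartheta_{R,u}:=\sum_{\lambda\in(R\dual)^k}
\det\bigl(\pair{\lambda_i,u_j}\bigr)\,\ex(\tr T(\lambda)Z)\,\ee_\lambda.
\]
The determinant is pluriharmonic in $\lambda$, so that
$\vartheta_{R,u}\in\Cusp_k(D)$.

\begin{proposition}\label{prop:basis}
Suppose that $n>4k+2$, and that there exists a marked lattice $R$ such that
each prime $\ell$ satisfies one of the following:
\begin{itemize}
\item[(i)] $R_\ell$ has $U^{\oplus2k}$ as an orthogonal summand;
\item[(ii)] $k=1$ and $\ell D=0$.
\end{itemize}
Then $\Cusp_k(D)$ is spanned by the $\vartheta_{R',u}$, where $R'$ runs
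through the marked lattices of rank $n$ and $u\in(R')^k$.
\end{proposition}

The proof uses the doubling method, as in \cite{Boe,Mu}. The positivity in
case (i) is an instance of Li's argument in the stable range \cite{Li1}.

\begin{proof}
Let $F\in\Cusp_k(D)$ be non-zero. Since $\vartheta_{R',u}$ is multilinear in
$u$, it suffices to find $R'$ and a real $u$ such that $\vartheta_{R',u}$ is
not orthogonal to $F$.

\emph{Step 1. The inner product formula.}
Put $G:=\Sp_{2k}$ and $V:=R\otimes\Q$, and let $\omega$ be the Weil
representation of $G(\A)\times\OG(V)(\A)$ on $L^2(V(\A)^k)$. We give each
$G(\Z_\ell)$ volume $1$. Let $\varphi_\mu$ be the characteristic function of
$\mu+(R\otimes\widehat\Z)^k$. The span
$\mathcal P=\bigotimes\mathcal P_\ell$ of these functions is stable under
$G(\widehat\Z)$. The components of $F$ give cusp forms $\widetilde F_\mu$ on
$[G]:=G(\Q)\backslash G(\A)$ such that
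\[
\Phi_F:=\sum_\mu\varphi_\mu\otimes\overline{\widetilde F_\mu}
\]
is fixed by $G(\widehat\Z)$ in the unitary representation
$\pi:=\omega_f\otimes L^2([G])$ of $G(\A_f)$.

Fix linearly independent $u_1,\dots,u_k\in R$, and put
$\psi(x):=\det(\pair{x_i,u_j})\,e^{-2\pi\tr T(x)}$.
For $h\in\OG(V)(\A)$, the theta integral
\[
I(h):=\sum_\mu\int_{[G]}\theta(g,h;\psi\otimes\varphi_\mu)\,
\overline{\widetilde F_\mu(g)}\,dg
\]
is a non-zero constant times the Petersson product of
$\vartheta_{h_fR,\,h_\infty u}$ with $F$, where $h_fR$ is marked by means of
$h_f$. Thus we have to show that $I\ne0$.

Since $n>4k+2$, the matrix coefficients of $\omega$ on Schwartz functions
are integrable over $G(\A)$, and the inner product formula of Rallis
applies (see \cite{Li2}). It states that the square of the $L^2$-norm of
$I$ is a positive constant times
\[
\int_{G(\A)}\sum_{\mu,\nu}
\bigl(\omega(g)(\psi\otimes\varphi_\mu),\psi\otimes\varphi_\nu\bigr)\,
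\overline{(g\widetilde F_\mu,\widetilde F_\nu)}\,dg.
\]
The function $\psi$ is a lowest weight vector of the holomorphic discrete
series of $G(\R)$ of scalar weight $n/2+1$ \cite{KV}, and so is each
non-zero $\widetilde F_\mu$. By Schur orthogonality, the integration over
$G(\R)$ contributes a positive constant. It remains to prove
\begin{equation}\label{eq:positive}
\int_{G(\A_f)}(\pi(g)\Phi_F,\Phi_F)\,dg>0.
\end{equation}

\emph{Step 2. Reduction to one prime.}
Let $P_\ell$ be the orthogonal projection onto $\mathcal P_\ell$.
The operators
\[
L_\ell:=\int_{G(\Q_\ell)}P_\ell\,\pi(g)\,dg
\]
commute with $G(\R)$, and hence preserve the finite-dimensional space
$\{\Phi_F\mid F\in\Cusp_k(D)\}$. On this space they are self-adjoint and
commute with one another. The part of the integral over $G(\Z_\ell)$ is the
identity, so the integrability noted in Step 1 gives
$\sum_\ell\|L_\ell-1\|<\infty$. The left-hand side of \eqref{eq:positive} is
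$(\prod_\ell L_\ell\,\Phi_F,\Phi_F)$. It is therefore enough to show that
each $L_\ell$ is positive-definite.

\emph{Step 3. Case {\rm(i)}.}
Write $R_\ell=U^{\oplus2k}\oplus R_0$. A partial Fourier transform
identifies the Weil representation of the first summand with
$L^2(M_{2k}(\Q_\ell))$, on which $G(\Q_\ell)$ acts by right multiplication.
Under this transform we have $\Phi_F=\chi\otimes\Phi_0$. Here $\chi$ is the
characteristic function of $M_{2k}(\Z_\ell)$, and $\Phi_0\ne0$ is a
$G(\Z_\ell)$-fixed vector in a unitary representation $\pi_0$. Hence
\begin{align*}
(L_\ell\Phi_F,\Phi_F)
&=\int_{G(\Q_\ell)}\int_{M_{2k}(\Q_\ell)}
\chi(xg)\chi(x)\,(\pi_0(g)\Phi_0,\Phi_0)\,dx\,dg\\
&=\int_{\GL_{2k}(\Q_\ell)/G(\Q_\ell)}
\Bigl\|\int_{G(\Q_\ell)}\chi(xg)\,\pi_0(g)\Phi_0\,dg\Bigr\|^2d\dot x.
\end{align*}
If $x\in\GL_{2k}(\Z_\ell)$, then $xg$ is integral only for
$g\in G(\Z_\ell)$, and the inner integral equals $\Phi_0$. Such $x$ form an
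open set, so $(L_\ell\Phi_F,\Phi_F)>0$.

\emph{Step 4. Case {\rm(ii)}.}
For $j\ge1$, put $d_j:=\operatorname{diag}(\ell^{-j},\ell^j)$. Up to a factor
independent of $\mu$, the $\ell$-component of $\omega(d_j)\varphi_\mu$ is the
characteristic function of $\ell^j(\mu+R_\ell)$. This set is contained in
$R_\ell$, and its volume does not depend on $\mu$. Hence
$P_\ell\,\omega(d_j)\varphi_\mu$ does not depend on $\mu$. Since
$\sum_\mu\widetilde F_\mu=0$ by \eqref{eq:parity}, we obtain
$P_\ell\,\pi(d_j)\Phi_F=0$. The Cartan decomposition of $\SL_2(\Q_\ell)$ now
shows that $L_\ell$ is the identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:iso}}\label{sec:iso}

We realize the theta series by tori at the cusps.

\begin{lemma}\label{lem:cusp}
Suppose that $S=(\Z e+\Z f)\oplus R$, where $Q(e)=Q(f)=0$ and
$\pair{e,f}=-N<0$. Then, for every $u\in R^k$, the image of $\Theta$
contains
\begin{equation}\label{eq:lift}
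\sum_{\beta\in(\Z/N\Z)^k}\ \sum_{\lambda\in(R\dual)^k}
\det\bigl(\pair{\lambda_i,u_j}\bigr)\,\ex(\tr T(\lambda)Z)\,
\ee_{\lambda+\beta f/N}.
\end{equation}
\end{lemma}

\begin{proof}
After replacing $(e,f)$ by $(-e,-f)$ if necessary, the points of $\HH$ are
represented by
\[
x(y,t):=e+y+\frac{Q(y)+t}{N}f\qquad(y\in R\otimes\R,\ t>0).
\]
For $b\in R$, the transvection
\[
x\mapsto x-\pair{x,f}b+\pair{x,b}f-Q(b)\pair{x,f}f
\]
belongs to $\Gamma$, and acts by $(y,t)\mapsto(y+Nb,t)$. Thus
$u_1,\dots,u_k$ define a homomorphism $\Z^k\to\Gamma$, and hence a class
$z\in H_k(\Gamma,\Z)$. It is represented by the torus
\[
y=y_0+N(s_1u_1+\dots+s_ku_k),\quad s\in(\R/\Z)^k,\qquad t=t_0,
\]
for any choice of $y_0$ and $t_0$.

Let $v=(\alpha e+\beta f)/N+\lambda\in S\dual$, where $\alpha,\beta\in\Z$
and $\lambda\in R\dual$. If $\alpha\ne0$, then the wall $v^\perp$ is given
by
\[
Q(y-N\lambda/\alpha)+t=N^2Q(v)/\alpha^2,
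\]
and lies in the region $t\le N^2Q(v)$. If $\alpha=0$, then it is given by
$\pair{\lambda,y}=\beta$. To compute $c(T,\mu)(z)$ we take $t_0$ large, so
that only the tuples $v_i=\lambda_i+\beta_if/N$ contribute. Fix $\lambda$
and the classes $\beta_i\bmod N$. The corresponding subspaces $\HH_v$ cut
out on the torus a fibre of the affine map
\[
(\R/\Z)^k\to(\R/\Z)^k,\qquad s\mapsto(\pair{\lambda_i,y}/N)_i.
\]
The degree of this map is $\det(\pair{\lambda_i,u_j})$. Hence $\Theta(z)$ is
the series \eqref{eq:lift}.
\end{proof}

We recall two results of Nikulin
\cite[Corollary 1.13.5, Theorem 1.14.2]{Nik}. If $\rho\ge a+3$, then $U$ is
an orthogonal summand of $S$. If $\rho\ge a+2$, and $S_1$ is an even lattice
with the same signature as $S$, then every isomorphism
$S_1\dual/S_1\cong D$ of discriminant forms is induced by an isometry
$S_1\cong S$.

\begin{proposition}\label{prop:lattice}
Let $S$ be an even lattice of even rank $\rho$ and signature $(\rho-1,1)$
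that satisfies {\rm(A)} or {\rm(B)}. Then
$\Theta:H_k(\Gamma,\C)\to\Cusp_k(D)$ is an isomorphism.
\end{proposition}

\begin{proof}
The injectivity follows from Proposition~\ref{prop:inj}.
Write $S=U\oplus R$. An even unimodular $\Z_\ell$-lattice of rank at least
$3$ splits off $U$. In case (A), the unimodular Jordan component of $R_\ell$
has rank at least $4k+1$, so condition (i) of Proposition~\ref{prop:basis}
holds for every $\ell$. In case (B), condition (i) holds for $\ell\ne p$ and
(ii) holds for $\ell=p$. For every marked lattice $R'$ of rank $\rho-2$,
there is an isometry $U\oplus R'\cong S$ inducing the marking. By
Lemma~\ref{lem:cusp} with $N=1$, the image of $\Theta$ contains all the
$\vartheta_{R',u}$. Hence $\Theta$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The first assertion follows from Propositions~\ref{prop:reduce}
and~\ref{prop:lattice}. Choose $b\in U\subset S$ with $Q(b)=-1$. Then
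$-\tau_b$ belongs to $\OG^+(S)$ and acts on $D$ by $-1$. After composition
with an element of $W(S)$, it is induced by an automorphism $\iota$ of $X$.
By \eqref{eq:parity} and the equivariance of $\Theta$, conjugation by
$\iota$ acts on $H_k(\Aut_s(X),\Q)$ by $(-1)^k$. Since $H_k(\Aut(X),\Q)$ is
the space of coinvariants, it vanishes for odd $k$.
\end{proof}

\section{Artin invariant $10$}\label{sec:ten}

In this section, $X$ is supersingular with $\sigma=10$, and $k=1$.

\begin{proposition}\label{prop:tensurj}
The map $\Theta$ is surjective.
\end{proposition}

\begin{proof}
For an isotropic line $H\subset D$, consider the map
\[
\uparrow_H:\C[H^\perp/H]\to\C[D],\qquad
\ee_{\mu+H}\mapsto\sum_{\nu\in H}\ee_{\mu+\nu}.
\]
It commutes with the Weil representations. The overlattice of $S$ defined by
$H$ satisfies (B), so Proposition~\ref{prop:basis} applies to $H^\perp/H$.
Let $R$ be a lattice of rank $20$ marked by $H^\perp/H$. Since $H$ lies in a
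hyperbolic plane of $D$, Nikulin's theorem gives a decomposition
$S=(\Z e+\Z f)\oplus R$ with $N=p$ such that $f/p$ generates $H$ and the
given marking is induced. The series \eqref{eq:lift} is then
$\uparrow_H\vartheta_{R,u}$. Hence the image of $\Theta$ contains
$\uparrow_H\Cusp_1(H^\perp/H)$.

Since the Weil representations have finite image, it remains to see that the
images of the maps $\uparrow_H$ span $\C[D]$. Given $\mu\in D$, choose a
totally isotropic plane $P\subset\mu^\perp$. Then
\[
p\,\ee_\mu=\sum_{H\subset P}\ \sum_{\nu\in H}\ee_{\mu+\nu}
-\sum_{\nu\in P}\ee_{\mu+\nu},
\]
where $H$ runs through the lines of $P$. The last sum lies in the image of
$\uparrow_H$ for any such $H$.
\end{proof}

To find the kernel of $\Theta$, we use the lattice $S'$ obtained by
equipping $S\dual$ with the form $pQ$. It is even, and
$\OG^+(S')=\OG^+(S)$. Put
\[
A:=S/pS\dual.
\]
This is a plane over $\F_p$ with the quadratic form $Q\bmod p$, and the
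discriminant form of $S'$ is $D':=(A,Q/p)$. Since the signature of $D'$ is
$4$ modulo $8$, Milgram's formula shows that $A$ is anisotropic. Let
$\Gamma'$ be the kernel of $\OG^+(S)\to\OG(A)$.
Proposition~\ref{prop:lattice} applies to $S'$, and gives
\begin{equation}\label{eq:dual}
H_1(\Gamma',\C)\cong\Cusp_1(D').
\end{equation}
We denote by $\Delta\subset\OG(A)$ the kernel of the spinor norm.

\begin{lemma}\label{lem:images}
The image of $\Gamma$ in $\OG(A)$ is $\Delta$. For every $\mu\in D$, some
element of $\Gamma'$ maps $\mu$ to $-\mu$.
\end{lemma}

\begin{proof}
Reflections of $A$ lift to reflections in $K_p$, and the kernel of
$K_p\to\OG(A)$ is a pro-$p$ group. Hence this map is surjective, and it
preserves determinants and spinor norms. The spinor norm of an element of
$\Gamma$ is positive, and is a unit at every prime by
Lemma~\ref{lem:local}(1). It is therefore trivial, and $\Gamma$ maps into
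$\Delta$. By strong approximation, the image contains every element of
$\Delta$ of determinant $1$. The form $Q$ represents $1$ and $-1$ on every
$S_\ell$, and hence on the indefinite lattice $S$. The reflection in a vector
with $Q=1$ gives an element of determinant $-1$ in the image.

For the second assertion, write $S_p=A_0\oplus M$, where $A_0$ is unimodular
and $M$ is $p$-modular of rank $20$. Choose a non-degenerate plane in $D$
containing $\mu$, and an isometric plane orthogonal to it. Lift their sum to
an orthogonal summand $M_0$ of $M$ of rank $4$. The isometry that is $-1$ on
$M_0$ and $1$ on $M_0^\perp$ has trivial determinant and spinor norm. It acts
trivially on $A$ and negates $\mu$. Strong approximation gives an element of
$\Gamma'$ with the same action on $D$.
\end{proof}

\begin{proposition}\label{prop:ten}
Let $E\subset H^1(\Gamma,\C)$ be the span of the $c(m,\mu)$. Then
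\[
H^1(\Gamma,\C)=E\oplus H^1(\Gamma,\C)^{\Gamma'}.
\]
As representations of $\OG^+(S)$, the two summands are dual to $\Cusp_1(D)$
and $\Cusp_1(D')^\Delta$, respectively.
\end{proposition}

\begin{proof}
Let $v\in S\dual$ be positive and primitive. The hypothesis of
Lemma~\ref{lem:local}(2) holds for all $\ell\ne p$.

Suppose first that $v\notin S$. Then $\pair{v,\ }$ is non-zero on the radical
$pS\dual/pS$ of $S/pS$, so $S_p\cap v^\perp$ maps onto $A$. Hence the
hypothesis holds for $\ell=p$ as well. By Lemmas~\ref{lem:global}
and~\ref{lem:Moebius}, we have $[\Gamma v]\in E$.

Suppose next that $v\in S$. Its image in $A$ is non-zero, so $Q(v)$ is prime
to $p$. Let $\gamma\in\Gamma'$ and $w:=\gamma v$. Then \eqref{eq:same} holds,
and $Q(v+w)\equiv4Q(v)\bmod p$. Hence $\tau_{v+w}\tau_v$ belongs to
$K_p\cap\OG'(S\otimes\Q_p)$, and it maps $v$ to $w$. By
Lemma~\ref{lem:global} we have $w\in\Gamma v$. Thus $[\Gamma v]$ is invariant
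under $\Gamma'$.

By Theorem~\ref{thm:BLMM}, the two subspaces span $H^1(\Gamma,\C)$.
Since $c(m,-\mu)=-c(m,\mu)$, Lemma~\ref{lem:images} shows that the average of
$c(m,\mu)$ over the finite group $\Gamma\Gamma'/\Gamma$ is zero. Hence the sum
is direct. The first summand is dual to $\Cusp_1(D)$ by
Proposition~\ref{prop:tensurj}. The second is
\[
H^1(\Gamma,\C)^{\Gamma'}=H^1(\Gamma\Gamma',\C)=H^1(\Gamma',\C)^\Gamma,
\]
which is dual to $\Cusp_1(D')^\Delta$ by \eqref{eq:dual} and
Lemma~\ref{lem:images}.
\end{proof}

By \eqref{eq:parity}, the forms in $\Cusp_1(D')^\Delta$ are the cusp forms of
weight $11$ with values in the space $Y$ of odd $\Delta$-invariant functions
on $A$.

\begin{lemma}\label{lem:Y}
If $p\equiv3\bmod4$, then $Y=0$. If $p\equiv1\bmod4$, then $Y$ is isomorphic
to the odd part of the Weil representation of
$D_0:=(\Z/p\Z,\ m_0x^2/p)$, where $m_0$ is a quadratic non-residue.
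\end{lemma}

\begin{proof}
Let $b,b'$ be an orthogonal basis of $A$. Then $\sn(-1)=Q(b)Q(b')$, and
$-Q(b)Q(b')$ is a non-square because $A$ is anisotropic.
If $p\equiv3\bmod4$, it follows that $-1\in\Delta$, and so $Y=0$.

Suppose that $p\equiv1\bmod4$. Then $-1\notin\Delta$, and exactly one of
$Q(b)$, $Q(b')$ is a square. The group $\OG(A)$ acts transitively on the set
$\{Q=Q(b)\}$, with stabilizer $\{1,\tau_{b'}\}$. If $Q(b)$ is a square, then
$\tau_b\in\Delta$, and every function in $Y$ vanishes on this set. Otherwise
the set consists of two $\Delta$-orbits, which are interchanged by $-1$.
Hence $Y$ is a representation of $\SL_2(\F_p)$ of dimension $(p-1)/2$, on
which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has the
eigenvalues $\ex(m/p)$ with $m$ a non-residue. By the character table of
$\SL_2(\F_p)$, there is only one such representation. The odd part of
$\C[D_0]$ has the same properties.
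\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We put $\mathsf s:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
and $\mathsf t:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
Consider a representation of $\SL_2(\Z)$ of dimension $d$ with finite image,
on which $-1$ acts by $-1$. Let $\ex(\lambda_1),\dots,\ex(\lambda_d)$ be the
eigenvalues of $\mathsf t$, where $0\le\lambda_j<1$, and let $d_0$ be the
number of $j$ with $\lambda_j=0$. By the Riemann--Roch formula
(see \cite{Sko}), the dimension of the space of cusp forms of weight $11$ is
\begin{equation}\label{eq:dim}
\frac{5d}6+\frac14\operatorname{Re}\bigl(-i\tr\mathsf s\bigr)
+\frac2{3\sqrt3}\operatorname{Re}\bigl(e^{-\pi i/6}\tr\mathsf{st}\bigr)
-\frac{d_0}2-\sum_{\lambda_j\ne0}\Bigl(\lambda_j-\frac12\Bigr).
\end{equation}

The Weil representation of a discriminant form $D$ of signature $4$ is given
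by
\[
\mathsf t\,\ee_\mu=\ex(Q(\mu))\,\ee_\mu,\qquad
\mathsf s\,\ee_\mu=-|D|^{-1/2}\sum_\nu\ex(-\pair{\mu,\nu})\,\ee_\nu.
\]
In terms of the Gauss sums $G(j):=\sum_\mu\ex(jQ(\mu))$, the traces on the odd
part of $\C[D]$ are
\begin{equation}\label{eq:traces}
\tr\mathsf s=\frac{G(2)-G(-2)}{2|D|^{1/2}},\qquad
\tr\mathsf{st}=\frac{G(3)-G(-1)}{2|D|^{1/2}}.
\end{equation}

\begin{lemma}\label{lem:dim}
If $X$ is supersingular, then $\dim\Cusp_1(D)=r(p,\sigma)$. If moreover
$\sigma=10$, then $\dim\Cusp_1(D')^\Delta=\varepsilon(p,10)$.
\end{lemma}

\begin{proof}
Milgram's formula gives $G(1)=-p^\sigma$. Since $D$ has even dimension over
$\F_p$, we have $G(j)=-p^\sigma$ for all $j$ prime to $p$, while
$G(j)=p^{2\sigma}$ if $p$ divides $j$. It follows that $Q$ takes each non-zero
value in $p^{-1}\Z/\Z$ equally often, so the last sum in \eqref{eq:dim}
vanishes. It also follows that
\[
d=\frac{p^{2\sigma}-1}2,\qquad d_0=\frac{(p^\sigma+1)(p^{\sigma-1}-1)}2.
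\]
By \eqref{eq:traces} we have $\tr\mathsf s=0$, and $\tr\mathsf{st}$ is $0$ for
$p\ge5$ and $(3^\sigma+1)/2$ for $p=3$. Hence \eqref{eq:dim} becomes
\[
\frac{5(p^{2\sigma}-1)}{12}-\frac{(p^\sigma+1)(p^{\sigma-1}-1)}4
+\frac{\tr\mathsf{st}}3=r(p,\sigma).
\]

For the second assertion we may assume $p\equiv1\bmod4$, and use the form
$D_0$ of Lemma~\ref{lem:Y}. Its Gauss sums are
$G(j)=-\bigl(\frac jp\bigr)\sqrt p$ for $j$ prime to $p$, so its signature is
$4$. We have $d=(p-1)/2$, $d_0=0$ and $\tr\mathsf s=0$. The last sum in
\eqref{eq:dim} vanishes, because the set of non-residues is stable under
$m\mapsto-m$. The dimension is therefore
\[
\frac{5(p-1)}{12}+\frac16\Bigl(1-\Bigl(\frac3p\Bigr)\Bigr)
=\Bigl\lceil\frac{5(p-1)}{12}\Bigr\rceil.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula for the rank follows from Lemma~\ref{lem:dim}, together with
Theorem~\ref{thm:iso} if $\sigma\le9$, and with
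Propositions~\ref{prop:reduce} and~\ref{prop:ten} if $\sigma=10$.

Since $\Aut(X)$ is finitely generated, it remains to show that
$H_1(\Aut(X),\Q)=0$. For $\sigma\le9$ this is part of Theorem~\ref{thm:iso}.
For $\sigma=10$, we saw in the proof of Lemma~\ref{lem:images} that there
exists $b\in S$ with $Q(b)=-1$. As before, $-\tau_b$ gives an automorphism
$\iota$ after composition with an element of $W(S)$, and $\iota$ acts by $-1$
on $\Cusp_1(D)$. If $p\equiv1\bmod4$, the image of $\tau_b$ in $\OG(A)$ lies
in $\Delta$, so $\iota$ acts by $-1$ on $Y$. If $p\equiv3\bmod4$, then $Y=0$.
By Proposition~\ref{prop:ten}, $\iota$ acts by $-1$ on $H_1(\Aut_s(X),\Q)$ in
both cases, and the coinvariants vanish.
\end{proof}

\section{Short walls and the Fermat quartic}\label{sec:Fermat}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Suppose that all Fourier coefficients of $F\in\Cusp_1(D)$ with $m<1$ are
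zero. Let $\eta$ be the Dedekind eta function. Since $\rho/24<1$, the
components of $F/\eta^\rho$ are holomorphic modular functions for a subgroup
of finite index that vanish at every cusp. Hence $F=0$. By
Theorem~\ref{thm:iso}, the classes $c(m,\mu)$ with $0<m<1$ span
$H^1(\Aut_s(X),\Q)$.

For the Fermat quartic in characteristic $3$ we have $\sigma=1$, and $D$ is an
anisotropic plane over $\F_3$. It has two pairs $\pm\mu$ with $Q(\mu)=1/3$,
and two pairs with $Q(\mu)=2/3$. This gives four classes up to sign, and
$r(3,1)=4$.
\end{proof}

\begin{remark}
For this surface, the upper bound $4$ can be checked without
Theorem~\ref{thm:BLMM}. By \cite{KS}, the nef cone is tiled by the translates
of a chamber with stabilizer $\PGU_4(\F_9)$. Apart from the $112$ lines, the
walls of this chamber form two orbits, consisting of $648$ vectors with
$Q=2/3$ and $5184$ vectors with $Q=1/3$. The group $\PGU_4(\F_9)$ maps onto
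$\Aut(X)/\Aut_s(X)\cong\Z/4\Z$, which permutes simply transitively the four
elements of $D$ with a given non-zero value of $Q$. Hence $\Aut_s(X)$ acts
transitively on the chambers, with eight orbits of co-oriented interior
walls. Reversing the co-orientation negates the class in $D$, and so arranges
these orbits in four pairs. Therefore $\Aut_s(X)$ is generated by a finite
group and four further elements. Theorem~\ref{thm:main} shows that these four
elements are linearly independent in the abelianization.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLMM} N. Bergeron, Z. Li, J. Millson and C. Moeglin,
The Noether--Lefschetz conjecture and generalizations,
Invent. Math. 208 (2017); arXiv:1412.3774.

\bibitem{BMM} N. Bergeron, J. Millson and C. Moeglin,
Hodge type theorems for arithmetic manifolds associated to orthogonal groups,
Int. Math. Res. Not. (2017); arXiv:1110.3049.

\bibitem{Boe} S. B\"ocherer,
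\"Uber die Fourier--Jacobi-Entwicklung Siegelscher Eisensteinreihen,
Math. Z. 183 (1983).

\bibitem{Bor} R. Borcherds,
Automorphism groups of Lorentzian lattices, J. Algebra 111 (1987).

\bibitem{BL} D. Bragg and M. Lieblich,
Twistor spaces for supersingular $K3$ surfaces, arXiv:1804.07282.

\bibitem{DK} I. Dolgachev and S. Kond\=o,
A supersingular $K3$ surface in characteristic $2$ and the Leech lattice,
Int. Math. Res. Not. (2003).

\bibitem{Huy} D. Huybrechts,
Lectures on $K3$ surfaces, Cambridge University Press, 2016.

\bibitem{KV} M. Kashiwara and M. Vergne,
On the Segal--Shale--Weil representations and harmonic polynomials,
Invent. Math. 44 (1978).

\bibitem{Kne} M. Kneser, Quadratische Formen, Springer, 2002.

\bibitem{Kon} S. Kond\=o,
The automorphism group of a generic Jacobian Kummer surface,
J. Algebraic Geom. 7 (1998).

\bibitem{KS} S. Kond\=o and I. Shimada,
The automorphism group of a supersingular $K3$ surface with Artin invariant
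$1$ in characteristic $3$, Int. Math. Res. Not. (2014).

\bibitem{KM} S. Kudla and J. Millson,
Intersection numbers of cycles on locally symmetric spaces and Fourier
coefficients of holomorphic modular forms in several complex variables,
Publ. Math. IH\'ES 71 (1990), 121--172.

\bibitem{Li1} J.-S. Li,
Singular unitary representations of classical groups,
Invent. Math. 97 (1989).

\bibitem{Li2} J.-S. Li,
Non-vanishing theorems for the cohomology of certain arithmetic quotients,
J. Reine Angew. Math. 428 (1992).

\bibitem{MZ} I. Metzler and R. Zuffetti,
Injectivity of the genus $1$ Kudla--Millson lift on locally symmetric spaces,
arXiv:2312.00572.

\bibitem{Mil} J. Millson,
On the first Betti number of a constant negatively curved manifold,
Ann. of Math. 104 (1976).

\bibitem{Mu} M. K.-H. M\"uller,
The basis problem for modular forms for the Weil representation,
arXiv:2407.01205.

\bibitem{Nik} V. V. Nikulin,
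Integral symmetric bilinear forms and some of their applications,
Math. USSR-Izv. 14 (1980).

\bibitem{Nyg} N. O. Nygaard,
Higher de Rham--Witt complexes of supersingular $K3$ surfaces,
Compositio Math. 42 (1980/81).

\bibitem{Ogus} A. Ogus,
A crystalline Torelli theorem for supersingular $K3$ surfaces,
in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem{OM} O. T. O'Meara, Introduction to quadratic forms, Springer, 1963.

\bibitem{Sko} N.-P. Skoruppa,
Jacobi forms of critical weight and Weil representations,
in Modular forms on Schiermonnikoog, Cambridge University Press, 2008.

\bibitem{Vin} E. B. Vinberg,
The two most algebraic $K3$ surfaces, Math. Ann. 265 (1983).

\end{thebibliography}

\end{document}
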